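# A short proof of the Dajczer–Vlachos theorem on ruled minimal submanifolds of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer and Vlachos attached to each substantial 1-isotropic surface in $\mathbb S^{n+2}$ a ruled minimal submanifold of codimension two, and characterized the submanifolds of this kind. We give a short proof of their theorem. Both directions follow from one formula for the mean curvature, using only the product rule and linear algebra in a plane. We also show that the original statement needs correcting in two borderline cases.

## 1. The theorem

### Definitions

The manifolds in our hypotheses are connected. We extend the inner product of $\mathbb R^{n+3}$ complex bilinearly and write $|a|^2=\langle a,\bar a\rangle$.

An immersion $F\colon M^n\to\mathbb S^{n+2}$ is *$(n-2)$-ruled* if $M$ is foliated by *rulings* that $F$ maps diffeomorphically onto open subsets of great $(n-2)$-spheres. The distribution orthogonal to the rulings is denoted by $\mathcal H$. The *rank* $\rho$ is the codimension of the kernel of the second fundamental form $\alpha_F$.

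Let $g\colon L^2\to\mathbb S^{n+2}$ be an immersed surface. In a local conformal coordinate $z=x+iy$, put $\partial=\partial/\partial z$ and
$$q=\alpha_g(\partial,\partial),$$
the normal part of $g_{zz}$. The surface is minimal if and only if $g_{z\bar z}\in\mathbb Rg$. Its first normal space $N_1$ is then spanned by $\operatorname{Re}q$ and $\operatorname{Im}q$. A minimal surface is *1-isotropic* if its curvature ellipses are circles, possibly of radius zero. This means that $\langle q,q\rangle=0$.

Minimal surfaces are real analytic. So either $g$ is totally geodesic or $q\ne0$ on an open dense set. Likewise, if $g$ is *substantial* (contained in no great hypersphere), then so is every open piece of it.

For a subbundle $\Lambda$ of rank $n-2$ of the normal bundle of $g$, define
$$G\colon\mathbb R\times\Lambda\to\mathbb R^{n+3},\qquad G(s,p,v)=s\,g(p)+v .$$
Restrict $G$ to $s^2+|v|^2=1$ and discard the singular points. The result is an $(n-2)$-ruled immersion $F_\Lambda\colon M_\Lambda\to\mathbb S^{n+2}$. It has two antipodal cross sections $j_\pm(p)=(\pm1,p,0)$.

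If $g$ is 1-isotropic and not totally geodesic, then $N_1$ extends across the zeros of $q$ to a plane bundle. Indeed, $q$ is a holomorphic section of the complexified normal bundle, so near a zero it is $z^m$ times a nonvanishing isotropic section; see [1, §1] and [2, Proposition 1]. Let $\Lambda_g$ be the orthogonal complement of this plane bundle in the normal bundle, and put $F_g=F_{\Lambda_g}$. The extension is needed only to define $F_g$.

### Statement

**Theorem.**

**(a)** *Let $g\colon L^2\to\mathbb S^{n+2}$, $n\ge3$, be substantial and 1-isotropic. Then the $(n-2)$-ruled immersion $F_g$ is minimal, and $\rho=\min(n,4)$ on an open dense set. The sections $j_\pm$ are totally geodesic integral surfaces of $\mathcal H$.*

**(b)** *If moreover $n\ge4$, then every connected integral surface of $\mathcal H$, even a local one, lies in $j_+(L)$ or $j_-(L)$.*

**(c)** *Conversely, let $F\colon M^n\to\mathbb S^{n+2}$, $n\ge4$, be an $(n-2)$-ruled minimal immersion with $\rho=4$ on an open dense set. Suppose that $\mathcal H$ has a totally geodesic integral surface $j\colon L^2\to M$ which is a global cross section to the rulings. Then $g=F\circ j$ is 1-isotropic. If $\Lambda$ is the bundle of tangent spaces to the rulings along $j$, then $F=F_\Lambda\circ\Phi$ for a diffeomorphism $\Phi$ onto an open subset of $M_\Lambda$. Finally, $F_\Lambda=F_g$ whenever $F_g$ is defined, that is, unless $g$ is totally geodesic.*

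This is Theorem 1 of Dajczer and Vlachos [1], with two necessary corrections.

- Uniqueness of the integral surface is asserted in [1] for $n=3$ too. It is false in that dimension.
- The converse in [1] tacitly assumes that $g$ is not totally geodesic. The totally geodesic case does occur, and (c) covers it.

Section 4 gives the examples. It is not needed for the proof.

### Previous proof and what is new

The only earlier proof I know is that of [1], which adapts the Euclidean version in [2]. It uses a moving frame adapted to the higher normal bundles of $g$. It differentiates a normal frame of $G$ and uses eight scalar Ricci equations to obtain two $5\times5$ shape matrices. For the converse it computes eight further coefficients and extracts the quartic terms of two polynomial identities.

The proof below needs none of these computations. We replace the normal projection of $G$ by a simpler linear map with the same kernel. We also encode the variation of $\Lambda$ in one real-linear function $\ell\colon\Lambda_p\to\mathbb C$. Minimality then follows by differentiating $\langle q,q\rangle=0$, and the rank is $2+\operatorname{rank}\ell$. The converse reduces to the identity $\operatorname{Re}\big(\ell(v)^2\langle q,q\rangle q\big)=0$. Unlike the computation in [1], this argument does not presuppose that $\dim N_1=2$.

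From [1] I keep the passage to the cone $G$, the reduction of (c) to the map $F_\Lambda$, and the idea of comparing coefficients along a ruling. Differentiating isotropy relations in a complex coordinate is a classical technique, used for example by Calabi [3].

## 2. The second fundamental form

In this section $g$ is any minimal surface, and $\Lambda$ is any normal subbundle of rank $n-2$ orthogonal to the image of $\alpha_g$. Identify $TL$ with $T=g_*TL$. There is an orthogonal splitting
$$\mathbb R^{n+3}=\mathbb Rg\oplus T\oplus Q\oplus\Lambda ,$$
where $Q$ is a plane bundle and $q\in Q\otimes\mathbb C$. Superscripts denote components in this splitting.

A section $v$ of $\Lambda$ is orthogonal to $g$ and to its first and second derivatives. Hence $dv$ is orthogonal to $g$ and to $T$. Put
$$B_v=(dv)^Q\colon T\to Q .$$
At each point $p$, this map depends only on $v(p)$, and does so linearly. Differentiating $\langle v_z,g_z\rangle=0$ and $\langle v_{\bar z},g_z\rangle=0$ gives
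$$\langle v_{z\bar z},g_z\rangle=-\langle v_z,g_{z\bar z}\rangle=0,\qquad
\langle v_{\bar z},q\rangle=\langle v_{\bar z},g_{zz}\rangle=-\langle v_{z\bar z},g_z\rangle=0. \tag{1}$$
Since $v_{z\bar z}$ is real, the first identity says that $v_{z\bar z}^T=0$.

Let $J$ be a rotation of $Q$ through a right angle. Where $q\neq0$, the vectors of $Q\otimes\mathbb C$ orthogonal to $q$ are the multiples of $Jq$. There the second identity says that
$$B_v\bar\partial=\ell(v)\,Jq \tag{2}$$
for a real-linear function $\ell\colon\Lambda_p\to\mathbb C$. Note that $B_v=0$ if and only if $\ell(v)=0$.

The map $G$ is the cone over $F_\Lambda$. It has the same rank as $F_\Lambda$, and it is minimal exactly where $F_\Lambda$ is. Points with $s\ne0$ are dense, so by homogeneity it suffices to compute at points $(1,p,v)$.

Fix $p$ and choose a local frame of $\Lambda$ whose derivatives at $p$ have no $\Lambda$-component. Extend each $v\in\Lambda_p$ with constant coefficients in this frame, so that $dv=B_v$ at $p$. In the resulting coordinates, $G(s,z,v)=sg(z)+v(z)$. Its tangent space at $(1,p,v)$ is the orthogonal sum
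$$(\mathbb Rg\oplus\Lambda_p)\ \oplus\ \{X+B_vX: X\in T_p\}. \tag{3}$$
This space is the kernel of the surjection
$$\Pi\colon\mathbb R^{n+3}\to Q_p,\qquad \Pi(\xi)=\xi^Q-B_v(\xi^T).$$
Thus $\Pi$ maps the normal space of $G$ isomorphically onto $Q_p$. To study minimality and rank, we may therefore replace $\alpha_G$ by $b=\Pi\circ\alpha_G$. This form is obtained by applying $\Pi$ to the second partial derivatives of $G$.

Since $G$ is linear in $(s,v)$, the form $b$ vanishes on pairs of vectors in the first summand of (3). For coordinate directions $u\in\Lambda_p$ and $X\in T_pL$ we get
$$b(u,X)=B_uX,\qquad b(\partial,\bar\partial)=v_{z\bar z}^Q,\qquad b(\partial,\partial)=\Pi(g_{zz}+v_{zz})=q+O(|v|). \tag{4}$$
The middle formula uses $g_{z\bar z}\in\mathbb Rg$ and $v_{z\bar z}^T=0$. The estimate is for $v\to0$ in $\Lambda_p$.

**The minimality equation.** Only the second summand of (3) contributes to the trace of $b$. Its metric $h$ satisfies
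$$h(\partial,\bar\partial)=|g_z|^2+|v_z|^2,\qquad h(\bar\partial,\bar\partial)=\langle v_{\bar z},v_{\bar z}\rangle .$$
The trace is a nonzero multiple of
$$h(\bar\partial,\bar\partial)\,b(\partial,\partial)-2h(\partial,\bar\partial)\,b(\partial,\bar\partial)+h(\partial,\partial)\,b(\bar\partial,\bar\partial).$$
Hence $G$ is minimal at $(1,p,v)$ if and only if
$$\boxed{\ \big(|g_z|^2+|v_z|^2\big)\,v_{z\bar z}^Q=\operatorname{Re}\big(\langle v_{\bar z},v_{\bar z}\rangle\,b(\partial,\partial)\big).\ } \tag{5}$$

**A bound for the rank.** The radial direction of the cone lies in the kernel of $b$. So $\rho$ is the rank of $b$ on the complementary subspace $T_pL\oplus\Lambda_p$. Where $q\ne0$, the kernel contains $\ker\ell$ by (4). Therefore
$$\rho\le2+\operatorname{rank}\ell . \tag{6}$$

## 3. Proof of the theorem

### Proof of (a)

Take $\Lambda=\Lambda_g$. In Steps 1–3 we work on the open dense set where $q\neq0$, which suffices by continuity of the mean curvature. Since $\langle q,q\rangle=0$, the vectors $q,\bar q$ form a basis of $Q\otimes\mathbb C$, and $Jq=\pm iq$.

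**Step 1: minimality.** By (2), $v_{\bar z}(p)$ is a multiple of $q$. So the right side of (5) vanishes. Differentiating $\langle v_{\bar z},q\rangle=0$ gives, at $p$,
$$\langle v_{z\bar z},q\rangle=-\langle v_{\bar z},q_z\rangle=0,$$
because $2\langle q,q_z\rangle=\langle q,q\rangle_z=0$. As $v_{z\bar z}$ is real, it is orthogonal to $\bar q$ too. So the left side of (5) also vanishes.

**Step 2: equality holds in (6) wherever $\ell\ne0$.** Choose $u_0$ with $\ell(u_0)\ne0$. By (2), $B_{u_0}$ is invertible. Suppose that $X+u\in T_pL\oplus\Lambda_p$ lies in the kernel of $b$. Pairing it with $u_0$ gives $B_{u_0}X=0$, so $X=0$. Pairing it with $T_pL$ then gives $B_u=0$, so $u\in\ker\ell$.

**Step 3: the rank of $\ell$.** This rank is locally constant on an open dense set. Suppose that it has a constant value $r\le1$ on a disc. Then, at each point of the disc, all the maps $B_v$ are real multiples of one invertible map.

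Let $u$ be a section of $K=\ker\ell$. Then $u_x$ and $u_y$ are sections of $\Lambda$, and the $Q$-component of $u_{xy}=u_{yx}$ reads
$$B_{u_x}\partial_y=B_{u_y}\partial_x .$$
An invertible map takes $\partial_x,\partial_y$ to independent vectors, so $B_{u_x}=B_{u_y}=0$. Thus $K$ is closed under differentiation, and is therefore a constant subspace of $\mathbb R^{n+3}$. It is orthogonal to the substantial surface $g$, so $K=0$ and $r=n-2$.

It follows that $\operatorname{rank}\ell=\min(n-2,2)$ on an open dense subset of $L$. By Step 2, $\rho=\min(n,4)$ on an open dense subset of $M_\Lambda$.

**Step 4: the sections $j_\pm$.** Along $j_\pm$ the rulings have tangent space $\Lambda$, which is orthogonal to $T$. So $j_\pm$ are integral surfaces of $\mathcal H$. Their second fundamental form in $M_\Lambda$ is the $\Lambda$-component of $\pm\alpha_g$, which is zero. ∎

### Proof of (b)

An integral surface of $\mathcal H$ is transverse to the rulings. Locally it is therefore a graph $w=sg+v$ over a disc in $L$, where $s$ is a function, $v$ is a section of $\Lambda$, and $s^2+|v|^2=1$. The differential $dw$ is orthogonal to $w$ and to the ruling, hence to $\mathbb Rg\oplus\Lambda$. Thus $(dv)^\Lambda=(dw)^\Lambda=0$, and $dv=B_v$ throughout the disc.

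For any section $u$ of $\Lambda$, differentiate $\langle u,v_{\bar z}\rangle=0$. Where $q\ne0$, this gives
$$\overline{\ell(u)}\,\ell(v)\,|q|^2=\langle u_z,v_{\bar z}\rangle=-\langle u,v_{z\bar z}\rangle\in\mathbb R .$$
Since $n\ge4$, Step 3 shows that $\ell$ maps onto $\mathbb C$ on a dense set. There the left side can be real for all $u$ only if $\ell(v)=0$. By continuity $dv=0$, so $v$ is a constant vector orthogonal to $g$. Hence $v=0$ and $s=\pm1$. ∎

### Proof of (c)

Since $j$ is totally geodesic, $\alpha_g$ is the restriction of $\alpha_F$ to $\mathcal H$. Its image is therefore orthogonal to $\Lambda$. It is traceless, because $\alpha_F$ is traceless and vanishes on pairs of vectors tangent to a ruling. So Section 2 applies to $g$ and $\Lambda$.

Let $\pi\colon M\to L$ be the projection along the rulings. It is smooth because each ruling meets $j(L)$ exactly once, and transversally. The ruling through $j(p)$ is mapped injectively into the unit sphere of $\mathbb Rg(p)\oplus\Lambda_p$. Writing $F(m)=sg(p)+v$ with $p=\pi(m)$ thus defines a smooth injection $\Phi(m)=(s,p,v)$ into the $n$-manifold $s^2+|v|^2=1$. Since $G\circ\Phi=F$ is an immersion, $\Phi$ is a diffeomorphism onto an open subset of $M_\Lambda$. This subset contains $j_+(L)$.

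If $g$ is totally geodesic, then $q=0$ and we are done. Otherwise, the points of $M$ with $\rho=4$, $s\ne0$ and $q\ne0$ are dense. By (6), they project to a dense set of points $p\in L$ at which $\ell$ maps onto $\mathbb C$.

Fix such a $p$ and a vector $v\in\Lambda_p$. Equation (5) holds at $(1,p,tv)$ for all small real $t$. Its left side is an odd polynomial in $t$. By (2) and (4), its right side is
$$t^2\operatorname{Re}\big(\ell(v)^2\langle q,q\rangle\,q\big)+O(t^3).$$
So the coefficient of $t^2$ vanishes. Choosing $v$ with $\ell(v)^2=1$, and then with $\ell(v)^2=i$, gives $\langle q,q\rangle q=0$.

By continuity, $\langle q,q\rangle=0$ everywhere, so $g$ is 1-isotropic. Where $q\ne0$, the space $N_1\subset Q$ is then two-dimensional and equals $Q$. By continuity again, $\Lambda=\Lambda_g$, and so $F=F_g\circ\Phi$. ∎

## 4. The borderline cases

**Uniqueness fails for $n=3$.** Let $g$ be any substantial 1-isotropic surface in $\mathbb S^5$. Restrict it to a disc on which $q\ne0$ and $\ell\ne0$, and let $e$ be a unit section of the line bundle $\Lambda_g$. Then $de=B_e$ is an isomorphism onto $Q$.

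For each constant $t$, the differential of $\cos t\,g+\sin t\,e$ is injective and orthogonal to $g$ and $e$. So all these surfaces are integral surfaces of $\mathcal H$. The surface $e$, known as the polar surface of $g$, is even totally geodesic in $M^3$. Indeed, the rulings have direction $g$ along it, and the second derivatives of $e$ are orthogonal to $g$ because $de$ is orthogonal to $g$ and $T$.

**The surface $g$ in (c) can be totally geodesic.** Write $\mathbb R^7=\mathbb R^3\oplus\mathbb R^4$, and let $g\colon\mathbb C\to\mathbb S^2\subset\mathbb R^3$ be inverse stereographic projection. Put $a=(1,i,z,iz)\in\mathbb C^4$. Let $Q$ be spanned by $\operatorname{Re}a$ and $\operatorname{Im}a$, and let $\Lambda$ be its orthogonal complement in $\mathbb R^4$.

The nonvanishing section $a$ of $Q\otimes\mathbb C$ satisfies $\langle a,a\rangle=0$. Also $\langle v_{\bar z},a\rangle=-\langle v,a_{\bar z}\rangle=0$ for every section $v$ of $\Lambda$. These are the only properties of $q$ used in (2), (6) and Steps 1 and 2, so those arguments apply with $a$ in place of $q$. At $z=0$,
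$$\langle v_{\bar z},\bar a\rangle=-\langle v,(0,0,1,-i)\rangle\ne0\qquad\text{for }0\ne v\in\Lambda_0=0\oplus\mathbb R^2 .$$
So $\ell$ has rank two on a disc about $0$. Over this disc, $F_\Lambda\colon M^4\to\mathbb S^6$ is minimal and has rank four wherever $s\ne0$. By Step 4, it satisfies all the hypotheses of (c) with $j=j_+$. Yet $N_1=0$, so $F_g$ is not defined.

**The converse needs $n\ge4$.** The converse in [1] assumes $n\ge4$, but also mentions the case $n=3=\rho$ in parentheses. It does not extend to that case. In $\mathbb S^5$, take
$$g=\tfrac1{\sqrt2}(\cos x,\sin x,\cos y,\sin y,0,0),\qquad e=(0,0,0,0,\cos(x+y),\sin(x+y)),$$
and $\Lambda=\mathbb Re$. The Clifford torus $g$ is minimal. It is not 1-isotropic, since $q=g_{zz}$ is real and nonzero.

For $v=te$ we have $v_{z\bar z}^Q=0$, $b(\partial,\partial)=q$ and $\langle v_{\bar z},v_{\bar z}\rangle=it^2/2$. So (5) holds and $F_\Lambda$ is minimal. On $T_pL$ the form $b=\alpha_g$ is nondegenerate with values in $\mathbb Rq$, while $B_e=de$ is nonzero with values orthogonal to $q$. Hence $\rho=3$ wherever $s\ne0$. By Step 4, the cross section $j_+$ is a totally geodesic integral surface of $\mathcal H$.
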